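\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\FFpb}{\overline{\mathbf{F}}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\st}{\sigma^{\mathrm{st}}}
\newcommand{\Wss}{W^{\mathrm{ss}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}[1]{\mathsf{#1}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

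\title{The members and sizes of packets of Serre weights for arbitrary reducible two-dimensional Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/\QQ_p$ be finite, of residue degree $f$ and ramification degree $e$. Diamond--Savitt and Steinmetz showed that the Serre weights of a generic reducible $\rb\colon G_K\to\GL_2(\FFpb)$ come in packets of at most $2^f$ weights. We list and count the members of every packet with no hypothesis on $p$, $K$ or $\rb$. The bound $2^f$ fails in general. We find the optimal bound in terms of $f$, which grows like $(2.83\ldots)^f$, and the size of the largest packet over any given $K$ with $p\ge5$ and $e\ne1,p-1$. We also give necessary and sufficient conditions for the generic description to remain valid, confirming an expectation of Steinmetz for $e=2$.
\end{abstract}

\maketitle

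\section{Introduction}

Let $p$ be a prime. Serre's conjecture \cite{ser87} reads off the weight of a modular mod $p$ representation of $G_{\QQ}$ from its restriction to a decomposition group at $p$. Analogues over totally real fields were formulated in \cite{bdj10}, \cite{sch08} and \cite{blgg13}. Their weight part was proved in \cite{gls15}, for $p>2$ and under a Taylor--Wiles hypothesis. The weights are again specified place by place, so this paper is purely local.

Fix a finite extension $K/\QQ_p$ of residue degree $f$ and ramification degree $e$, and characters $\chi_1,\chi_2\colon G_K\to\FFpb^\times$. Put $\chi=\chi_1\chi_2^{-1}$, and let $\Wss$ be the set of Serre weights of $\chi_1\oplus\chi_2$. Each $\sigma\in\Wss$ determines a subspace $L_\sigma\subseteq H^1(G_K,\FFpb(\chi))$, and
\[
W(\rb)=\{\sigma\in\Wss\mid \eta_{\rb}\in L_\sigma\}\qquad\text{for}\qquad
\rb\sim\begin{pmatrix}\chi_1&*\\0&\chi_2\end{pmatrix}\text{ of class }\eta_{\rb}.
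\]
Roughly speaking, a packet is the set of all weights sharing one subspace.

Write $\chi|_{I_K}=\prod_i\omega_i^{n_i}$ with $n_i\in[1,p]$, not all equal to $p$. One calls $\chi$ \emph{strongly generic} if all $n_i\in[e,p-1-e]$ and \emph{weakly generic} if all $n_i\in[e,p-e]$. For strongly generic $\chi$, Diamond and Savitt \cite{ds15} found packets $P_w$ indexed by $w\in[0,e]^f$, computed their sizes, and proved that $W(\rb)=\coprod_{w\le w^{\max}}P_w$ unless $\rb$ is tr\`es ramifi\'ee. Steinmetz \cite{ste23} extended this decomposition to weakly generic $\chi$, with an upper bound for $|P_w|$. He left open the exact sizes in that case, and the optimal hypothesis when $e>1$. Our first result determines the packets for every $\chi$.

\begin{thmx}\label{thm:A}
Let $p$, $K$, $\chi_1$ and $\chi_2$ be arbitrary. There are integers $e_i\in[e-1,e+1]$ with sum $ef$, and a decomposition of $\Wss$ into packets $P_w$ indexed by $\cW=\prod_i[0,e_i]$, with the following properties.
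\begin{enumerate}
\item The sets $W(\rb)$, for $\rb$ not tr\`es ramifi\'ee, are exactly the sets $\coprod_{w\le w^{\max}}P_w$ with $w^{\max}\in\cW$.
\item Apart from one Steinberg weight, which lies in $P_0$ when $\chi|_{I_K}$ is cyclotomic, the members of $P_w$ are in explicit bijection with the pairs $(d,a)$ such that $\kappa(d)=w$ and $a\in\cA(d)$.
\end{enumerate}
Here $\kappa\colon[0,e]^f\to\cW$ is defined by the carries in a base $p$ addition, and $\cA(d)\subseteq\{0,1\}^f$ is the explicit set of Defn.~\ref{defn:adm}.
\end{thmx}

This is Thm.~\ref{thm:main}, which also gives the fibres of $\kappa$. The size of $\cA(d)$ is computed by a product formula in Prop.~\ref{prop:size}, and Cor.~\ref{cor:weak} settles the weakly generic case. There are still at most $(e+1)^f$ packets. However, the cube $[0,e]^f$ cannot always serve as the index set, whatever definition of packets is used (Example~\ref{exa:cube}).

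Weakly generic packets have at most $2^f$ members. Other packets can be exponentially larger.

\begin{thmx}\label{thm:B}
Suppose $f\ge2$. For a polynomial $F$, let $T_f(F)$ be the sum of the $f$-th powers of its roots.
\begin{enumerate}
\item For all $p$, $K$ and $\chi$, every packet has at most $T_f(X^3-2X^2-2X-1)-1$ members.
\item Fix $K$ with $p\ge5$ and $e\ne1,p-1$. The maximum of $|P_w|$ over all $\chi$ and $w$ is $T_f(F)-1$, where
\[
F=\begin{cases}
X^3-2X^2-X-1&\text{if }e=2;\\
X^3-2X^2-2X-1&\text{if }e=3;\\
X^2-2X-2&\text{if }4\le e\le p-2;\\
X^2-2X-1&\text{if }e\ge p.
\end{cases}
\]
\end{enumerate}
In particular, the bound in (1) is optimal for every $f\ge2$.
\end{thmx}

The bound in (1) equals $7,22,63,181$ for $f=2,3,4,5$. For $f=1$ a packet has at most two members. For the fields excluded from (2), Thm.~\ref{thm:A} computes each packet, but we do not determine the maximum over $\chi$.

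Each $\sigma\in\Wss$ has a dimension vector $\ell(\sigma)\in[0,e]^f$. For weakly generic $\chi$, \cite[Thm.~4.4]{ste23} says that $L_\sigma$ is spanned by the basis vectors $\eta_{i,k}$ with $0\le k<\ell_i(\sigma)$, up to the unramified and tr\`es ramifi\'ee classes. We call $\chi$ \emph{regular} if this holds in some basis (Defn.~\ref{defn:regular}).

\begin{thmx}\label{thm:C}
Suppose $f\ge2$.
\begin{enumerate}
\item The character $\chi$ is regular if and only if either $n_i\in[e,p-1]$ for all $i$, or $p^f=4$ and $\chi$ is unramified.
\item The extensions $\rb$ that are not tr\`es ramifi\'ee give $(e+1)^f$ distinct sets $W(\rb)$ if and only if $\chi$ is weakly generic.
\end{enumerate}
\end{thmx}

For $e=2$, the range in (1) is the one expected in \cite[\S6]{ste23}. Part (2) characterises weak genericity intrinsically.

Our arithmetic input consists of \cite{gls15}, its extension \cite{wan17} to $p=2$, and the description of $L_\sigma$ in \cite{ste22}. The idea of obtaining packets from that description is due to \cite{ste23}. For $e=1$, a direct formula for $L_\sigma$ with no genericity hypothesis was conjectured in \cite{ddr16} and proved in \cite{cegm17}; our map $\kappa$ plays the role of their shift function. For $p>2$ and any $e$, Bartlett and Steinmetz \cite{bs22} describe each $L_\sigma$ by a Kummer-theoretic basis depending on $\sigma$. These works start from a weight and compute its subspace. Our main task is the inverse one of finding all weights with a given subspace. The formulae we obtain extend those for the constituents of principal series, which \cite{ds15} use to define their packets. Linear recurrences also arise in \cite{cdm21}, in the different problem of counting the weights common to an irreducible $\rb$ and a tame type.

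\subsection{Notation}

Put $q=p^f$ and write $\FF_q$ for the residue field of $K$. Vectors are indexed by $\ZZ/f\ZZ$ and compared coordinatewise. We write $\1$ for the all-ones vector, $\eps_i$ for the unit vectors, and $[x,y]$ for an interval of integers. Label the embeddings $\tau_i\colon\FF_q\to\FFpb$ so that $\tau_{i+1}=\tau_i^p$, and let $\omega_i$ be the corresponding fundamental characters of $I_K$. For $x\in\ZZ^f$ put
\[
\omega^x=\prod_i\omega_i^{x_i},\qquad \ang{x}_i=\frac1{q-1}\sum_{k=0}^{f-1}p^kx_{i+k}.
\]
The vector $\ang x\in\QQ^f$ is the unique solution of
\begin{equation}\label{eq:ang}
p\ang x_{i+1}-\ang x_i=x_i.
\end{equation}
We write $x\equiv x'$ if $\omega^x=\omega^{x'}$, or equivalently if $\ang{x-x'}\in\ZZ^f$.

A \emph{digit vector} is an element $z\ne(p-1)\1$ of $[0,p-1]^f$. It satisfies $0\le\ang z_i<1$. Every $x$ is equivalent to a unique digit vector $z$, and
\[
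x_i+c_i=z_i+pc_{i+1},\qquad\text{where } c_i=\ang{x-z}_i=\lfloor\ang x_i\rfloor .
\]
We call $z$ the \emph{digits} and $c$ the \emph{carries} of $x$.

The mod $p$ cyclotomic character restricts to $\omega^{e\1}$. Throughout, $m$ is the digit vector with $\chi|_{I_K}=\omega^{m+e\1}$. For $N\le p-1$, we have $n\in[e,N]^f$ if and only if $m\in[0,N-e]^f$, and then $n=m+e\1$.

\section{Serre weights in the semisimple case}

The Serre weights are the representations
\[
\sigma_{r,b}=\bigotimes_i\left({\det}^{b_i}\otimes\mathrm{Sym}^{r_i-1}\FF_q^2\right)\otimes_{\FF_q,\tau_i}\FFpb
\]
of $\GL_2(\FF_q)$, with $r\in[1,p]^f$ and with $b\in\ZZ^f$ taken up to $\equiv$. As in \cite[\S2]{ste23}, $W(\rb)$ is the set of $\sigma$ such that $\rb$ has a crystalline lift of Hodge type $\sigma$.

\begin{defn}
Put $T(r_i)=[0,e-1]\cup[r_i,r_i+e-1]$ and $T(r)=\prod_iT(r_i)$. A \emph{pair} is $(r,t)$ with $r\in[1,p]^f$, $t\in T(r)$ and $r-\1-2t\equiv m$. Its weight is $\sigma(r,t)=\sigma_{r,b}$, where $\chi_2|_{I_K}=\omega^{b+t}$. The pair is \emph{minimal} if $\ang t\le\ang{t'}$ for all $t'\in T(r)$ with $t'\equiv t$.
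\end{defn}

We put $s=r+(e-1)\1-t$, so that $\chi_1|_{I_K}=\omega^{b+s}$. Minimality of $t$ is the maximality of $s$ used in \cite{ste23}.

\begin{thm}[Gee--Liu--Savitt, Wang]\label{thm:ss}
The map $(r,t)\mapsto\sigma(r,t)$ is a bijection from the minimal pairs onto $\Wss$.
\end{thm}
\begin{proof}
See \cite[Thm.~4.1.6, Lem.~5.3.3]{gls15} and \cite[Thm.~5.4]{wan17}, as recalled in \cite[Thm.~2.4, Prop.~3.6]{ste23}.
\end{proof}

\begin{defn}
Let $(r,t)$ be the minimal pair of $\sigma\in\Wss$. Put $j_i=1$ if $t_i<r_i$ and $j_i=0$ otherwise. Define $y\in[0,e-1]^f$ and $d=d(\sigma)\in[0,e]^f$ by
\begin{equation}\label{eq:yd}
t_i=y_i+(1-j_i)r_i,\qquad d_i=y_i+1-j_{i-1}.
\end{equation}
For $d\in[0,e]^f$, let $Q_d=\{\sigma\in\Wss\mid d(\sigma)=d\}$.
\end{defn}

In the notation of \cite[\S5.3]{ste23} we have $J=\{i\mid j_i=1\}$ and $x_i=e-1-y_i$. So $\ell(\sigma)=e\1-d(\sigma)$ is the dimension vector of \cite[Defn.~4.3]{ste23}.

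If $m=0$, we put $\st=\sigma(p\1,0)$, which lies in $Q_0$. If $m\neq0$, every mention of $\st$ should be ignored.

\section{Serre weights in the non-semisimple case}

\subsection{Basis elements}
A \emph{slot} is a couple $(i,\mu)$ with $\mu\in\ang{m+e\1}_i+\ZZ$. It is \emph{primitive} if $\mu$ is a $p$-adic unit, and \emph{basic} if in addition $0<\mu<ep/(p-1)$. By \eqref{eq:ang}, the map $(i+1,\mu)\mapsto(i,p\mu)$ is a bijection from all slots onto the non-primitive ones. Hence, if $\mu\neq0$ has $p$-adic valuation $k$, then $(i+k,p^{-k}\mu)$ is a primitive slot. We call it the \emph{root} of $(i,\mu)$.

The Artin--Hasse basis of $H^1(G_K,\FFpb(\chi))$ constructed in \cite[Cor.~3.7]{ste22} has one vector for each basic slot $(i,\mu)$, namely the vector attached there to the embedding $\tau_i$ and the integer $(q-1)\mu$. It has a further vector $\eta_{\mathrm{un}}$ if $\chi$ is trivial, and a further vector $\eta_{\mathrm{tr}}$ if $\chi$ is cyclotomic. Let $e_i$ be the number of basic slots with first entry $i$. We write $\eta_{i,0},\dots,\eta_{i,e_i-1}$ for their vectors, in increasing order of $\mu$.

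\subsection{Spaces of extensions}

\begin{thm}[Gee--Liu--Savitt, Wang, Steinmetz]\label{thm:AH}
We have $W(\rb)=\{\sigma\in\Wss\mid\eta_{\rb}\in L_\sigma\}$, where $L_\sigma$ is as follows. Let $(r,t)$ be the minimal pair of $\sigma$, and put
\[
\mathcal I_i=\begin{cases}[0,s_i-1]&\text{if }t_i\ge r_i;\\ \{t_i\}\cup[r_i,s_i-1]&\text{if }t_i<r_i.\end{cases}
\]
Then $L_\sigma$ is spanned by the vectors of those basic slots that are roots of slots $(i,\ang{s-t}_i+s_i-k)$ with $k\in\mathcal I_i$, together with $\eta_{\mathrm{un}}$ if $\chi$ is trivial, and $\eta_{\mathrm{tr}}$ if $\chi$ is cyclotomic and $\sigma=\st$.
\end{thm}
\begin{proof}
This is \cite[Thm.~4.16]{ste22} combined with \cite{gls15} and \cite{wan17}. It is stated in this form, with all exponents multiplied by $q-1$, in \cite[Thm.~3.2, Defn.~3.7, Defn.~3.9, Thm.~3.11]{ste23}.
\end{proof}

\section{The main result}

\begin{defn}
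Let $\cW=\prod_i[0,e_i]$. For $w\in\cW$, let $L_w$ be the span of the $\eta_{i,k}$ with $k<e_i-w_i$, together with $\eta_{\mathrm{un}}$ if $\chi$ is trivial. The \emph{packet} of index $w$ is
\[
P_w=\{\sigma\in\Wss\mid L_\sigma\cap L_0=L_w\}.
\]
We call $\rb$ \emph{tr\`es ramifi\'ee} if $\eta_{\rb}\notin L_0$.
\end{defn}

Intersecting with $L_0$ has an effect only when $\chi$ is cyclotomic and $\sigma=\st$.

\begin{defn}
For $d\in[0,e]^f$, let $z=z(d)$ be the digits and $\gamma\ge0$ the carries of $m+d$. Define $\kappa(d)$ by
\begin{equation}\label{eq:kappa}
\kappa(d)_i=d_i+\gamma_i-\gamma_{i+1},\qquad\text{so that}\qquad m_i+\kappa(d)_i=z_i+(p-1)\gamma_{i+1}.
\end{equation}
\end{defn}

If $m+d\in[0,p-1]^f$, then $\gamma$ is $0$ or $\1$, and so $\kappa(d)=d$.

\begin{prop}\label{prop:L}
We have $(e_i)_i=\kappa(e\1)$. In particular, $|e_i-e|\le1$ and $\sum_ie_i=ef$. For every $d\in[0,e]^f$ we have $\kappa(d)\in\cW$ and $Q_d\subseteq P_{\kappa(d)}$.
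\end{prop}

Next we describe the sets $Q_d$.

\begin{defn}\label{defn:adm}
Let $d\in[0,e]^f$, $z=z(d)$ and $u=z+d$. For $a\in\{0,1\}^f$ put $v=u+a$. We call $a$ \emph{admissible} if the following hold for all $i$.
\begin{enumerate}[label=(A\arabic*)]
\item If $d_{i+1}=0$, then $a_{i+1}=1$.
\item If $d_{i+1}<e$, then $v_i\le p-1+a_{i+1}$.
\item If $d_{i+1}=e$, then $a_{i+1}=1\iff v_i\ge p$.
\end{enumerate}
We call $a$ \emph{tight} if $a_{i+1}=1\iff v_i\ge p$ for every $i$. We call $d$ \emph{degenerate} if $z=0$ or $u\ge p\1$. Let $\cA(d)$ be the set of admissible vectors, with the tight ones removed if $d$ is degenerate.

For $a\in\cA(d)$, put $j_i=a_{i+1}$ if $d_{i+1}<e$ and $j_i=0$ otherwise. Put
\[
r_i=\begin{cases}v_i&\text{if }j_i=1;\\ p(1+a_{i+1})-v_i&\text{if }j_i=0.\end{cases}
\]
Define $y$ and $t$ by \eqref{eq:yd}, and write $\sigma[d,a]=\sigma(r,t)$.
\end{defn}

If $u\ge p\1$, then an admissible vector equals $\1$ and is tight, so $\cA(d)=\varnothing$.

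\begin{thm}\label{thm:cells}
For every $d\in[0,e]^f$, the map $a\mapsto\sigma[d,a]$ is well defined and is a bijection from $\cA(d)$ onto $Q_d\setminus\{\st\}$.
\end{thm}

We prove Thm.~\ref{thm:cells} and Prop.~\ref{prop:L} in \S\ref{sec:proof}. First we deduce the description of the packets. Given $w\in\cW$, define $\zeta$, $g$ and $\Delta$ in $\ZZ^f$ by
\[
m_i+w_i=\zeta_i+(p-1)g_{i+1},\qquad \zeta_i\in[0,p-2],\qquad \Delta_i=w_i-g_i+g_{i+1}.
\]
For $\beta\in\{0,1\}^f$ put $d^\beta_i=\Delta_i+\beta_{i-1}-\beta_i$. Let $\mathcal B(w)$ be the set of $\beta\neq\1$ such that $d^\beta\in[0,e]^f$ and $\beta_i=0$ whenever $\zeta_i\ne0$.

\begin{thm}\label{thm:main}
Let $p$, $K$, $\chi_1$ and $\chi_2$ be arbitrary.
\begin{enumerate}
\item If $\rb$ is tr\`es ramifi\'ee, then $W(\rb)=\{\st\}$. Otherwise
\[
W(\rb)=\coprod_{w\le w^{\max}}P_w,
\]
where $w^{\max}$ is the greatest $w\in\cW$ with $\eta_{\rb}\in L_w$. Every element of $\cW$ occurs as $w^{\max}$, and $|\cW|\le(e+1)^f$.
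\item The map $\beta\mapsto d^\beta$ is a bijection $\mathcal B(w)\to\kappa^{-1}(w)$, and $z(d^\beta)=\zeta+(p-1)\beta$. The weights
\[
\sigma[d^\beta,a]\qquad(\beta\in\mathcal B(w),\ a\in\cA(d^\beta))
\]
are distinct. They are the members of $P_w$, except that $\st$ must be added if $m=w=0$.
\end{enumerate}
\end{thm}
\begin{proof}
By Prop.~\ref{prop:L}, the packets cover $\Wss$ and $P_w=\coprod_{\kappa(d)=w}Q_d$. The tr\`es ramifi\'ee case follows from Thm.~\ref{thm:AH}, since then $L_{\st}$ is all of $H^1$ and every other $L_\sigma$ lies in $L_0$.

We have $L_w\cap L_{w'}=L_{\max(w,w')}$. So if $\eta_{\rb}\in L_0$, then $w^{\max}$ exists, and $\eta_{\rb}\in L_w$ if and only if $w\le w^{\max}$. The sum of the basis vectors of $L_w$ has $w^{\max}=w$. The inequality of arithmetic and geometric means gives $\prod_i(e_i+1)\le(e+1)^f$. This proves (1).

Suppose $\kappa(d)=w$. By \eqref{eq:kappa}, $z_i=\zeta_i+(p-1)\beta_i$ and $\gamma_{i+1}=g_{i+1}-\beta_i$ for integers $\beta_i$, and $d=d^\beta$. As $z$ is a digit vector, $\beta\in\mathcal B(w)$. Conversely, for $\beta\in\mathcal B(w)$ these formulae define a digit vector $z$ and integers $\gamma_i$ with $m_i+d_i^\beta+\gamma_i=z_i+p\gamma_{i+1}$. These are therefore the digits and carries of $m+d^\beta$. Thus $\kappa(d^\beta)=w$, and $d^\beta$ determines $\beta$. Now (2) follows from Thm.~\ref{thm:cells}.
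\end{proof}

\section{Proofs of Theorem~\ref{thm:cells} and Proposition~\ref{prop:L}}\label{sec:proof}

\subsection{A criterion for minimality}

\begin{lem}\label{lem:min}
Let $(r,t)$ be a pair and let $c$ be the carries of $t$. The pair is minimal if and only if
\begin{enumerate}[label=(M\arabic*)]
\item $c\in\{0,1\}^f$,
\item $t_i+1\notin T(r_i)$ whenever $c_i=1$, and
\item $t-(p-1)\1\notin T(r)$.
\end{enumerate}
If $e\ge p$, it is minimal if and only if $c=0$.
\end{lem}
\begin{proof}
The vectors $t'\equiv t$ are given by $t'_i=t_i+h_i-ph_{i+1}$, with $h=\ang{t-t'}\in\ZZ^f$. Call $h$ a \emph{move} if $t'\in T(r)$. Minimality says that every move is $\le0$. Every move satisfies $h\le c$, because $\ang{t'}\ge0$.

Assume (M1)--(M3), and let $h$ be a move with $h_i>0$. Then $h_i=c_i=1$, so $h_{i+1}\ne0$ by (M2). If $h_{i+1}<0$, then $t_i+1+p\le t'_i\le p+e-1$. This gives $t_i+1\in[0,e-1]$, contrary to (M2). Thus $h_{i+1}>0$. By induction $h=\1$, contrary to (M3).

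Conversely, assume minimality. Then (M3) is clear. If $e\ge p$, the digits of $t$ lie in $T(r)$. So $c$ is a move and $c=0$, which in turn implies (M1)--(M3).

Now let $e\le p-1$. Then $t\le(2p-2)\1$, and equality would give $t\equiv0\in T(r)$, contrary to minimality. This proves (M1). Suppose $c_i=1$ and $t_i+1\in T(r_i)$. Whenever $c_k=1$, either $t_{k-1}\ge p$, or $t_{k-1}=p-1$ and $c_{k-1}=1$. Since $t\ne(p-1)\1$, there is an $N\in[1,f]$ with
\[
t_{i-N}\ge p,\qquad t_{i-N+1}=\dots=t_{i-1}=p-1.
\]
Let $h=\eps_{i-N+1}+\dots+\eps_i$. If $N<f$, then $t'_{i-N}=t_{i-N}-p\in[0,e-1]$, the intermediate entries of $t'$ vanish, and $t'_i=t_i+1$. If $N=f$, then $t'_i=t_i+1-p\in[0,e-1]$ and all other entries vanish. In both cases $h$ is a move, a contradiction.
\end{proof}

\subsection{The weights with a given dimension vector}

Suppose $j,c\in\{0,1\}^f$ satisfy $j_ic_{i+1}=0$ for all $i$. Suppose also that integer vectors $r,t,y,d,z$ satisfy \eqref{eq:yd} and
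\begin{equation}\label{eq:v}
z_i+y_i+1+c_i=\begin{cases}r_i&\text{if }j_i=1;\\ p(1+c_{i+1})-r_i&\text{if }j_i=0.\end{cases}
\end{equation}
The left side equals $z_i+d_i+a_i$, where $a_i=j_{i-1}+c_i$. Put $\theta_i=c_i+1-j_{i-1}$. Substitution in the two cases $j_i=1$ and $j_i=0$ gives
\begin{align}
r_i-1-2t_i+d_i&=z_i+\theta_i-p\theta_{i+1},\label{eq:theta}\\
t_i+c_i-pc_{i+1}&=\begin{cases}r_i-1-z_i&\text{if }j_i=1;\\ p-1-z_i&\text{if }j_i=0.\end{cases}\label{eq:digit}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
\emph{From weights to vectors.} Let $(r,t)$ be the minimal pair of $\sigma\in Q_d$, and let $c\in\{0,1\}^f$ be the carries of $t$. If $c_i=1$, then (M2) gives $y_i=e-1$ and $t_i+1\ne r_i$. So $j_i=1$ always implies $t_i+c_i<r_i\le p$, and hence $c_{i+1}=0$. Therefore
\begin{equation}\label{eq:c}
c_i=1\quad\Longrightarrow\quad j_{i-1}=0,\quad y_i=e-1,\quad d_i=e.
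\end{equation}
Define $z$ by \eqref{eq:v}. The left side of \eqref{eq:digit} is the $i$-th digit of $t$, and it is less than $r_i$ when $j_i=1$. So $z\in[0,p-1]^f$. By \eqref{eq:theta}, $z\equiv m+d$.

If $z=(p-1)\1$, then \eqref{eq:digit} shows that $t\equiv0$. Minimality gives $t=0$, so $j=\1$, $r=p\1$ and $\sigma=\st$. Conversely, $\st$ has $z=(p-1)\1$.

Assume $\sigma\ne\st$, so that $z=z(d)$. Put $a_i=j_{i-1}+c_i\in\{0,1\}$; then the left side of \eqref{eq:v} is $v_i$. If $d_{i+1}=0$, then $j_i=1$, which gives (A1). If $d_{i+1}<e$, then $c_{i+1}=0$ and $a_{i+1}=j_i$. If $d_{i+1}=e$, then $j_i=0$ and $a_{i+1}=c_{i+1}$. So (A2) and (A3) follow from \eqref{eq:v} and $1\le r_i\le p$, and the formulae of Defn.~\ref{defn:adm} return $(r,t)$.

It remains to consider degenerate $d$. If $z=0$ and $a$ is tight, then $r_i=p$ whenever $j_i=1$. By \eqref{eq:digit} every digit of $t$ is then $p-1$, which is impossible. If $u\ge p\1$, then $a=\1$ and $v_i>p$ for all $i$. Hence $d=e\1$, $c=\1$ and $r_i\le p-1$. Then the digits $t_i+1-p$ of $t$ lie in $[0,e-1]$, contrary to (M3). Thus $a\in\cA(d)$ and $\sigma=\sigma[d,a]$.

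\emph{From vectors to weights.} Let $a\in\cA(d)$ and $z=z(d)$. Define $j,r,y,t$ as in Defn.~\ref{defn:adm}, and put $c_i=a_i-j_{i-1}\in\{0,1\}$. Then \eqref{eq:v}--\eqref{eq:c} hold. By (A1) and the definition of $j$ we have $y\in[0,e-1]^f$, and so $v_i\ge1$.

We claim that $c\ne0$ implies $e\le p-1$. Indeed, if $e\ge p$ and $c_i=1$, then $u_i\ge p$ and $v_i>p$. So $d_{i+1}=e$ by (A2), and $c_{i+1}=1$ by (A3). By induction $u\ge p\1$, which contradicts $\cA(d)\neq\varnothing$.

If $c_{i+1}=1$, the claim and (A3) give $p\le v_i\le 2p-1$. In the other cases (A2) and (A3) give $v_i\le p-1+j_i$. Hence $r\in[1,p]^f$, and $(r,t)$ is a pair by \eqref{eq:theta}.

The right side of \eqref{eq:digit} lies in $[0,p-1]$; for $j_i=1$ note that it equals $y_i+c_i$. If it were $p-1$ for all $i$, we would have $z=0$, and $v_i=p$ whenever $j_i=1$. Then $a$ would be tight and $d$ degenerate, which is excluded. So \eqref{eq:digit} gives the digits of $t$, and $c$ is its vector of carries. This proves (M1).

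Suppose $c_i=1$. By \eqref{eq:c} and \eqref{eq:v}, either $t_i=r_i+e-1$, or $t_i=e-1$ and $r_i\ge e+1$. This proves (M2).

Condition (M3) can fail only if $c=\1$. In that case choose $i$ with $u_i\le p-1$. Then $v_i=r_i=p$, and $t_i+1-p=e$ is not in $T(p)$, because $e\le p-1$. So the pair is minimal, and its weight lies in $Q_d$. Applied to this weight, the first half of the proof recovers $z$ and $a$. In particular the weight is not $\st$, and the two constructions are mutually inverse.
\end{proof}

\subsection{The subspace of a weight}

\begin{proof}[Proof of Prop.~\ref{prop:L}]
The slots with first entry $i$ have second entries
\[
\mu_i(N)=\frac{ep}{p-1}+\ang m_i-N\qquad(N\in\ZZ).
\]
We have $\mu_i(N)<ep/(p-1)$ if and only if $N\ge1$, and the slot is primitive if and only if $p\nmid m_i+N$.

Given $d$, put $\ell=e\1-d$ and $\lambda=\ang{\ell+z(d)}\ge0$. Since $\gamma=\ang{m+d-z}$, we have $\lambda_i+\ell_i=\mu_i(d_i+\gamma_i)$. So the number of basic slots $(i,\mu)$ with $\mu\ge\lambda_i+\ell_i$ is
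\begin{equation}\label{eq:count}
d_i+\gamma_i-\left\lfloor\frac{m_i+d_i+\gamma_i}{p}\right\rfloor=\kappa(d)_i.
\end{equation}
Hence $\kappa(d)\in\cW$. For $d=e\1$ we have $\lambda_i+\ell_i<1$, so all basic slots are counted and $e_i=\kappa(e\1)_i$. In this case the carries $\lfloor\ang m_i+e/(p-1)\rfloor$ differ by at most one, so $|e_i-e|\le1$.

Now let $\sigma\in Q_d$. Take $c$, $z$ and $\theta$ from the first half of the proof of Thm.~\ref{thm:cells}, and again put $\lambda=\ang{\ell+z}$. By \eqref{eq:theta} and \eqref{eq:ang}, the vector $\alpha=\ang{s-t}$ equals $\lambda-\theta$.

The slots in Thm.~\ref{thm:AH} are $(i,\alpha_i+k)$ for $k\in[1,e-1-y_i]$, and $(i,p\alpha_{i+1})$ when $j_i=1$. Replace each of the latter by $(i+1,\alpha_{i+1})$, which does not change the roots. There are now $\ell_i$ consecutive slots with first entry $i$. They start at $\alpha_i+1-j_{i-1}=\lambda_i-c_i$. If $\ell_i>0$, then $\lambda_i>0$, and $c_i=0$ by \eqref{eq:c}. So these slots form the subset $R'$ of $R$, where
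\[
R=\{\text{slots }(i,\mu)\mid0<\mu<\lambda_i+\ell_i\},\qquad R'=\{(i,\mu)\in R\mid\mu\ge\lambda_i\}.
\]

We have $p\lambda_{i+1}=\lambda_i+\ell_i+z_i$ with $z_i\in[0,p-1]$. Hence, for a slot $(i+1,\mu)$ with $\mu>0$,
\[
(i,p\mu)\in R\iff\mu\le\lambda_{i+1}-1\iff(i+1,\mu)\in R\setminus R'.
\]
It follows that the root of an element of $R$ lies in $R$. As $R$ is finite, it also follows that repeated multiplication by $p$ takes any element of $R$ into $R'$. So the roots of the elements of $R'$ are exactly the primitive elements of $R$.

For $\sigma\ne\st$, \eqref{eq:count} now gives $L_\sigma\cap L_0=L_{\kappa(d)}$. For $\st$ we have $\kappa(d)=0$ and $\lambda_i+\ell_i>ep/(p-1)$, so the same conclusion holds.
\end{proof}

\section{Size of the weight packets}

\subsection{A product formula}

Fix $d$ and keep the notation of Defn.~\ref{defn:adm}. Call $i$ a \emph{break} if $u_i\ne p-1$ or $d_{i+1}=0$. For a break $i$, put
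\[
X_i=\begin{cases}\{0,1\}&\text{if }d_{i+1}=e;\\ \{0,1\}\cap[0,p-u_i]&\text{otherwise,}\end{cases}
\qquad
Y_i=\begin{cases}\{1\}&\text{if }d_{i+1}=0\text{ or }u_i\ge p;\\ \{0\}&\text{if }d_{i+1}=e\text{ and }u_i<p;\\ \{0,1\}&\text{otherwise.}\end{cases}
\]
Let $i^+\in[i+1,i+f]$ be the next break. If $0\in Y_i$ and $1\in X_{i^+}$, let $h_i$ be the number of $k$ with $i<k<i^+$ and $d_{k+1}<e$. Otherwise let $h_i=0$.

\begin{prop}\label{prop:size}
The number of admissible vectors is
\[
\prod_{\text{breaks }i}\bigl(|Y_i\cap X_{i^+}|+h_i\bigr)
\]
if there is a break, and $2$ otherwise. If $u=(p-1)\1$, the tight vectors are $0$ and $\1$. Otherwise there is exactly one tight vector.
\end{prop}
\begin{proof}
At a break $i$, conditions (A1)--(A3) say that $a_i\in X_i$ and $a_{i+1}\in Y_i$. At any other index $k$ they say that $a_k\le a_{k+1}$, with equality if $d_{k+1}=e$. So without breaks the admissible vectors are the constant ones.

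With breaks, the strings $a_{i+1},\dots,a_{i^+}$ can be chosen independently. Such a string is constant in $|Y_i\cap X_{i^+}|$ ways, and jumps from $0$ to $1$ in $h_i$ ways.

For a tight vector, $a_{i+1}=a_i$ if $u_i=p-1$, and otherwise $u_i$ determines $a_{i+1}$. This gives the last assertions.
\end{proof}

For non-degenerate $d$ this number is $|\cA(d)|$. For degenerate $d$ one subtracts the number of tight vectors that are admissible. Together with Thm.~\ref{thm:main}(2), this gives the size of every packet. We spell out the case left open in \cite[Prop.~4.8]{ste23}.

\begin{cor}\label{cor:weak}
Suppose $\chi$ is weakly but not strongly generic, and let $w\in[0,e]^f$. Call $i$ \emph{saturated} if $w_i=e$ and either $n_i=p-e$, or $n_i=p-e-1$ and $i-1$ is saturated. (This recursion starts at any index with $n_i=p-e$.) Then $P_w$ is empty if and only if one of the following holds.
\begin{enumerate}[label=(\roman*)]
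\item We have $w=e\1$ and $n=(p-e)\1$.
\item For some $i$, the index $i-1$ is saturated, $n_i=p-e$ and $w_i=e>w_{i+1}$.
\end{enumerate}
Otherwise $|P_w\setminus\{\st\}|=2^\nu$, where $\nu$ is the number of unsaturated $i$ with $0<w_{i+1}<e$.
\end{cor}
\begin{proof}
Here $\kappa$ is the identity, so $P_w=Q_w$. In case (i), $w$ is degenerate and all admissible vectors are tight, so $P_w=\varnothing$. Outside case (i) we have $z=m+w$ and $v_i=n_i-e+2w_i+a_i$. Then $w$ is degenerate only if $m=w=0$, in which case the only admissible vector is $\1$ and it is not tight. So we must count all admissible vectors.

We have $v_i\ge p$ if and only if $w_i=e$ and $n_i+a_i\ge p-e$. By (A3), for admissible $a$ this happens exactly at the saturated indices. Hence $a_{i+1}=1$ if $w_{i+1}=0$ or $i$ is saturated, and $a_{i+1}=0$ if $w_{i+1}=e$ and $i$ is unsaturated. These conditions leave $2^\nu$ vectors. Each of them has $v_i\ge p$ exactly at the saturated indices. It is therefore admissible unless $v_i=p+1$ and $w_{i+1}<e$ for some $i$, which is condition (ii).
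\end{proof}

\subsection{The largest packets}

We now prove Thm.~\ref{thm:B}, so assume $f\ge2$. A \emph{word} is a map $\ZZ/f\ZZ\to\{\s A,\s B,\s C,\s D\}$. We use the following sets of words, each consisting of all cyclic concatenations of the indicated blocks:
\begin{align*}
\cL_3&:\ \s B,\s C,\s{BD},\s{CD},\s{CAD}; & \cL_2&:\ \s B,\s C,\s{CD},\s{CAD};\\
\cL_4&:\ \s B,\s C,\s{BD},\s{CD}; & \cL_\infty&:\ \s B,\s C,\s{CD}.
\end{align*}
The decomposition into blocks is unique, since blocks begin exactly at the letters $\s B$ and $\s C$. Let $G(X)$ be the sum of $X^{\text{length}}$ over the allowed blocks. Choosing first the block that covers position $0$, we see that the number of words is the coefficient of $X^f$ in $XG'(X)/(1-G(X))$. This is the sum of the $f$-th powers of the reciprocal roots of $1-G$. So $|\cL_2|,|\cL_3|,|\cL_4|,|\cL_\infty|$ are the four numbers $T_f(F)$ of Thm.~\ref{thm:B}(2), in that order. Each exceeds $2^f$.

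\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Step 1: the word of a weight.} Fix $w$. Each $\sigma\in P_w$ has a vector $\beta$ as in Thm.~\ref{thm:main}; for $\st$ we take $\beta=\1$. In all cases the vector $z$ in \eqref{eq:v} is $\zeta+(p-1)\beta$, and $d=d^\beta$. Define a word $x$ by
\[
x_i=\s A,\ \s B,\ \s C,\ \s D\quad\text{according as}\quad(\beta_i,j_i)=(1,1),\ (0,1),\ (0,0),\ (1,0).
\]
The constant word $\s D^f$ does not occur, since $\beta=\1$ only for $\st$.

The word determines $d$, and it determines $a_{i+1}=j_i$ whenever $d_{i+1}<e$. By (A3) it then determines $a$, unless $d=e\1$ and $u=(p-1)\1$. In that case $a$ is tight, so $z=(p-1-e)\1$ is non-zero. Then no $\zeta_i$ vanishes, $P_w=Q_d$ has two members, and all our upper bounds hold. We may therefore assume that distinct members of $P_w$ have distinct words.

By \eqref{eq:yd},
\begin{equation}\label{eq:y}
y_{i+1}=\Delta_{i+1}+(\beta_i+j_i-1)-\beta_{i+1}\in[0,e-1],
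\end{equation}
and the bracket equals $1,0,-1,0$ for $x_i=\s A,\s B,\s C,\s D$. If $\beta_i=1$, the left side of \eqref{eq:v} is $p+y_i+c_i$. So $x_i=\s A$ implies $y_i=c_i=0$, while $x_i=\s D$ implies $c_{i+1}=1$ and hence $y_{i+1}=e-1$. With \eqref{eq:y} this gives four rules.
\begin{enumerate}[label=(R\arabic*)]
\item If $x_i=\s D$, then either $\Delta_{i+1}=e-1$ and $x_{i+1}\in\{\s B,\s C\}$, or $\Delta_{i+1}=e$ and $x_{i+1}=\s D$.
\item If $x_{i+1}=\s A$, then $(x_i,\Delta_{i+1})$ is $(\s A,0)$, $(\s B,1)$ or $(\s C,2)$.
\item If $x_i=\s A$ and $x_{i+1}\in\{\s B,\s C\}$, then $\Delta_{i+1}\le e-2$.
\item If $x_i=\s C$, then $\Delta_{i+1}\ge1$.
\end{enumerate}

\emph{Step 2: an injection into $\cL_3$.} Define a word $x'=\Phi(x)$ as follows.
\begin{itemize}
\item If $x_i\in\{\s B,\s C\}$, keep it, except that $\s B$ and $\s C$ are interchanged when $\Delta_{i+1}=1$.
\item If $x_i=\s A$ and $\Delta_{i+1}=0$, put $x_i'=\s C$.
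\item If $x_i=\s A$ and $\Delta_{i+1}\neq0$, put $x'_i=\s A$ if $x_{i+1}=\s D$, and $x'_i=\s D$ if $x_{i+1}\in\{\s B,\s C\}$. By (R2) there is no other case.
\item If $x_i=\s D$, put $x_i'=\s C$ if $x_{i-1}=\s D$, and $x'_i=\s D$ otherwise.
\end{itemize}
By (R2),
\begin{equation}\label{eq:AC}
x_i=\s A\quad\Longrightarrow\quad x'_{i-1}=\s C.
\end{equation}
So every $\s A$ in $x'$ is the middle letter of $\s{CAD}$. By (R1) and the definition, every $\s D$ in $x'$ is followed by $\s B$ or $\s C$. Hence $x'\in\cL_3$.

We can recover $x$ from $x'$. By (R1) and (R3), the runs of the letter $\s D$ in $x$ begin exactly at the $i$ with $x'_i=\s D$ and $\Delta_{i+1}\ge e-1$. Rule (R1) determines where they end. Outside these runs, (R4) shows that $x_i=\s A$ if and only if either $x'_i\in\{\s A,\s D\}$, or $x'_i=\s C$ and $\Delta_{i+1}=0$. The remaining letters are recovered by undoing the interchange. So $\Phi$ is injective.

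\emph{Step 3: a missing word.} Let $x^0$ be the word with $x^0_i=\s B$ if $\Delta_{i+1}=1$ and $x_i^0=\s C$ otherwise. Suppose that for every $i$ some word in the image of $\Phi$ has $x'_i=\s D$, and moreover $x'_{i-1}=\s B$ if $e=1$. We claim that $x^0$ is not in the image.

Since $x'_i=\s D$ implies $\beta_i=1$, we have $\zeta=0$. If $e\ge2$, then $x'_i=\s D$ implies $\Delta_{i+1}\ne0$, by (R1) and the definition of $\Phi$. If $e=1$, then $x'_{i-1}x'_i=\s{BD}$ implies $\Delta_i\ge1$, by \eqref{eq:y}. So no entry of $\Delta$ vanishes, and $x^0$ could only come from $\s C^f$. A weight with that word has $z=0$ and $j=0$. By \eqref{eq:digit} all digits of $t$ would be $p-1$, which is impossible.

This proves the claim. In particular, $\Phi$ is not onto $\cL_3$, which proves (1).

\emph{Step 4: the upper bounds in (2).} The case $e=3$ is (1).

Suppose $e\ge p$. Then $c=0$ by Lem.~\ref{lem:min}, so $x$ contains no $\s D$. By \eqref{eq:AC} the image of $\Phi$ lies in $\cL_\infty$. By Step 3 it is a proper subset.

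Suppose $e=2$. Replace every block $\s{BD}$ of $x'$ by $\s{BB}$, obtaining $x''\in\cL_2$. If $x'_ix'_{i+1}=\s{BD}$, then \eqref{eq:y} and the definition of $\Phi$ force $\Delta_{i+1}=2$. Conversely, suppose $x''_ix''_{i+1}=\s{BB}$ and $\Delta_{i+1}=2$. Then $x_i\in\{\s B,\s D\}$ by \eqref{eq:AC}, so \eqref{eq:y} gives $\beta_{i+1}=1$, and the second $\s B$ is a replaced letter. Thus $x''$ determines $x'$, and $x''=x^0$ only if $x'=x^0$. By Step 3, the injection $x\mapsto x''$ is not onto $\cL_2$.

Suppose $e\ge4$. For $S\subseteq\ZZ/f\ZZ$, let $\cL(S)$ be the set of words in $\cL_3$ that have $\s A$ only at positions in $S$, and have no block $\s{BD}$ at $(i-2,i-1)$ with $i\in S$. By (R1), (R2) and \eqref{eq:AC}, the image of $\Phi$ lies in $\cL(S)$ for $S=\{i\mid\Delta_i\le2\}$. By Step 3 it is a proper subset. As $\cL(\varnothing)=\cL_4$, it suffices to inject $\cL(S)$ into $\cL(S\setminus\{i\})$ for any $S$ and $i\in S$.

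Leave unchanged the words without $\s A$ at position $i$; this covers $f=2$. If $f=3$, send the one remaining word $\s{CAD}$ to $\s{DBB}$. If $f\ge4$, rewrite the block $\s{CAD}$ centred at $i$ together with the preceding block:
\begin{gather*}
\s{B\,CAD}\mapsto\s{BD\,BB},\qquad \s{C\,CAD}\mapsto\s{BD\,BC},\qquad \s{BD\,CAD}\mapsto\s{B\,BD\,CB},\\
\s{CD\,CAD}\mapsto\s{C\,BD\,CB},\qquad \s{CAD\,CAD}\mapsto\s{CC\,BD\,CC}.
\end{gather*}
The only new block of length greater than one is $\s{BD}$ at $(i-2,i-1)$. So the rewritten words lie in $\cL(S\setminus\{i\})$ but not in $\cL(S)$. The rule used is identified by the letters at $i$ and $i+1$, together with the letter at $i-3$ in the third and fourth cases. Hence the map is injective.

\emph{Step 5: the bounds are attained.} Let $p\ge5$. Put $h=e-1$ if $2\le e\le p-2$, and $h=1$ if $e\ge p$. Take $m=(p-1-h)\1$ and $w=h\1$. Then $e_i=e$, $\zeta=0$ and $\Delta=h\1$. Consider the words $x\ne\s C^f$ formed from the blocks $\s B$, $\s C$ and
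\[
\s{BD},\s{BAD}\ \ (e=2);\qquad \s{BD},\s{CD},\s{CAD}\ \ (e=3);\qquad \s{BD},\s{CD}\ \ (4\le e\le p-2);\qquad \s{BA}\ \ (e\ge p).
\]
There are $T_f(F)-1$ of them. Given $x$, read off $\beta\in\mathcal B(w)$ and put $d=d^\beta$. Put $a_{i+1}=0$ if $x_i=\s C$ and $a_{i+1}=1$ otherwise.

From the list of blocks, $d_{i+1}=e$ if and only if $x_i=\s D$, and $d_{i+1}=0$ only if $x_i=\s B$. Since $v_i=(p-1)\beta_i+d_i+a_i$, we find
\[
v_i\le h+2\le p-1\ \text{ if }x_i\in\{\s B,\s C\},\qquad v_i=p\ \text{ if }x_i=\s A,\qquad v_i\ge p\ \text{ if }x_i=\s D.
\]
So $a$ is admissible, and $u_i<p$ for some $i$. If $z=0$, then $x$ contains a letter $\s B$, so $a$ is not tight. Thus $a\in\cA(d)$, and $\sigma[d,a]$ is a member of $P_w$ with word $x$.
\end{proof}

\begin{exa}
Let $p\ge5$, $e=3$, $f=2$ and $\chi|_{I_K}=\omega_0\omega_1$. Then $P_{(2,2)}$ has seven members. Their vectors $r$ are $(3,3)$, together with $(2,p-3)$, $(4,p-1)$, $(p-4,p)$ and the reversals of these three.
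\end{exa}

\section{Optimal genericity hypotheses}

\begin{defn}\label{defn:regular}
Let $L^{\mathrm{un}}$ be the span of $\eta_{\mathrm{un}}$ if $\chi$ is trivial, and zero otherwise. We call $\chi$ \emph{regular} if $L_0/L^{\mathrm{un}}$ has a basis $(\eta'_{i,k})$, with $i\in\ZZ/f\ZZ$ and $0\le k<e$, such that for every $\sigma\in\Wss$ the space $(L_\sigma\cap L_0)/L^{\mathrm{un}}$ is spanned by the $\eta'_{i,k}$ with $k<\ell_i(\sigma)$.
\end{defn}

If $f=1$, then $\kappa$ is the identity and every $\chi$ is regular. For $f\ge2$ we need a supply of weights.

\begin{lem}\label{lem:nonempty}
Suppose $z(d)\ne0$. Suppose also that, for each $i$, either $u_i\le p-1$, or $u_i=p$ and $u_{i-1}\le p-2$. Then $Q_d\ne\varnothing$.
\end{lem}
\begin{proof}
Choose $a$ such that $a_{i+1}=1$ if and only if $d_{i+1}=0$ or $u_i+a_i\ge p$. This cyclic recursion has a solution, because a non-decreasing self-map of $\{0,1\}$ has a fixed point. If $u_i=p$, then $d_i>0$ and $v_{i-1}<p$, so $a_i=0$. Hence $v\le p\1$ and $a$ is admissible. Since $d$ is not degenerate, Thm.~\ref{thm:cells} applies.
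\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
If $m\le(p-1-e)\1$, then $\kappa$ is the identity, and the Artin--Hasse basis works by Prop.~\ref{prop:L}. The other case in the statement is $q=4$, $m=0$ and $e\ge2$. By Lem.~\ref{lem:min} the minimal pairs are then $(\1,0)$, $(2\cdot\1,0)$, $((1,2),(1,0))$ and $((2,1),(0,1))$. Their vectors $d$ are $0,0,\eps_1,\eps_0$. These and $e\1$ are fixed by $\kappa$, so the same basis works.

Conversely, assume that $m_i\ge p-e$ for some $i$, and that $(q,m)\neq(4,0)$. It suffices to find $d$ and $d'$ with $Q_d$ and $Q_{d'}$ non-empty, $\kappa(d')\le\kappa(d)$ and $d'\not\le d$. Indeed, this gives an inclusion of subspaces that Defn.~\ref{defn:regular} forbids. Unless stated otherwise, non-emptiness below follows from Lem.~\ref{lem:nonempty}. Its condition on $u_k$ is automatic when $d_k=0$.

First suppose $m\le(p-2)\1$. Choose $i$ with $m_i$ maximal and put $h=p-m_i\le e$. Take $d=h\eps_i$ and $d'=\eps_{i+1}$. Then $\kappa(d)=(h-1)\eps_i+\eps_{i+1}$ and $\kappa(d')=d'$, and $z_{i+1}=m_{i+1}+1$ in both cases. For $d'$ we have $u_{i+1}\le p$ and $u_i\le p-2$. For $d$ we have $u_i=h$, which equals $p$ only if $m=0$. In that case $u_{i-1}$ is $1$ for $f=2$ and $0$ otherwise, so $u_{i-1}\le p-2$ because $q\neq4$.

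Otherwise, choose $i$ with $m_i=p-1$ and $m_{i+1}\le p-2$. The vector $d=\eps_i$ has $\kappa(d)=\eps_{i+1}$, $z\neq0$ and $u_i=1$. There are four cases.
\begin{enumerate}[label=(\alph*)]
\item If $m_{i-1}=p-1$, take $d'=\eps_{i-1}$. It has $\kappa(d')=\eps_{i+1}$, $z\ne0$ and $u_{i-1}=1$.
\item If $m_{i+1}\le p-3$, take $d'=\eps_{i+1}$. It has $\kappa(d')=d'$, $z\ne0$ and $u_{i+1}\le p-1$.
\item If $f=2$ and $m_{i+1}=p-2$, take $d'=\eps_{i+1}$. It has $\kappa(d')=d'$ and $z=0$. The vector $a=\eps_i$ is admissible and not tight, so $Q_{d'}\ne\varnothing$.
\item If $f\ge3$, $m_{i-1}\le p-2$ and $m_{i+1}=p-2$, take instead $d=\eps_i+\eps_{i+1}$ and $d'=\eps_{i+2}$. Let $k\in[i+2,i+f-1]$ be least with $m_k\le p-2$. Then $\kappa(d)=\eps_{i+1}+\eps_k$ and $\kappa(d')=\eps_k$, and $z_k\ne0$ in both cases. For $d$ we have $u_i=u_{i+1}=1$. For $d'$ we have $u_{i+2}\le p$ and $u_{i+1}=p-2$.\qedhere
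\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Write $W_w=\coprod_{w'\le w}P_{w'}$. If $h\ge1$ and $P_{h\eps_i}$ is empty, then $W_{h\eps_i}=W_{(h-1)\eps_i}$. If no such packet is empty, then $W_w$ determines $w$. So by Thm.~\ref{thm:main}(1), there are $(e+1)^f$ distinct sets if and only if $e_i=e$ and $P_{h\eps_i}\ne\varnothing$ for all $i$ and all $h\in[1,e]$.

If $\chi$ is weakly generic, then $\kappa$ is the identity. For $d=h\eps_i$ we have $z=m+d\ne0$, $u_i\le p$ and $u_{i-1}\le p-2$. So the condition holds by Lem.~\ref{lem:nonempty}.

Conversely, assume the condition. Suppose $\kappa(d)=w$, $w_k=0$ and $m_k\le p-2$. Then \eqref{eq:kappa} gives first $\gamma_{k+1}=0$ and then $\gamma_k=0$. If $m_i=p-1$ and $m_{i+1}\le p-2$, we apply this with $w=\eps_i$ and $k=i+1$ and obtain $z_i=p$, which is absurd. Hence $m\le(p-2)\1$.

Now take $w=e\eps_i$, and $d$ with $\kappa(d)=w$ and $Q_d\ne\varnothing$. The same observation, for all $k\neq i$, gives $\gamma=0$. So $d=w$ and $u_i=m_i+2e$. Since $d_{i+1}=0$, condition (A2) gives $m_i\le p-2e$. As $i$ was arbitrary, $\chi$ is weakly generic.
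\end{proof}

Finally, we show that the change of index set in Thm.~\ref{thm:A} is necessary.

\begin{exa}\label{exa:cube}
Let $p\ge11$, $e=3$, $f=2$ and $m=(p-2,0)$. Then $\kappa(d)=d$ for $d_0\le1$, and $\kappa(d)=(d_0-1,d_1+1)$ for $d_0\ge2$. We always have $z\ne0$, $u_0\le p$ and $u_1\le7$. By Lem.~\ref{lem:nonempty}, the non-empty packets are therefore indexed by
\[
\Pi=([0,1]\times[0,3])\cup([1,2]\times[1,4]).
\]
Suppose the weights could be labelled by elements of $[0,3]^2$ so that each $W(\rb)$ consists of the weights with label at most some $w^{\max}$. For $w\in\Pi$, let $\psi(w)$ be the least upper bound of the labels occurring in $W_w$. Then
\[
\psi(w)\le\psi(w')\iff W_w\subseteq W_{w'}\iff w\le w'.
\]
Every element of $\Pi$ lies on a chain with seven elements, so $\psi$ preserves the sum of the coordinates. After possibly interchanging the coordinates of the labels, $\psi$ fixes $(1,0)$ and $(0,1)$.

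Since $(0,3)\not\ge(1,0)$, we get $\psi(0,3)=(0,3)$, and hence $\psi(1,4)=(2,3)$. Since $(2,1)\not\le(1,4)$, we get $\psi(2,1)=(3,0)$. This contradicts $(2,1)\ge(0,1)$, so no such labelling exists.
\end{exa}

\end{document}
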